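\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\vn}{\varnothing}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\proj}{proj}

\title{Schurian-finiteness of blocks of type $A$ Hecke algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite-dimensional algebra over an algebraically closed field is Schurian-infinite
if it has infinitely many non-isomorphic modules whose only endomorphisms are scalars.
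Ariki, Lyle and Speyer proved that, in quantum characteristic $e\geq3$, this is the
case for each block of a type $A$ Hecke algebra whose weight is $2$ or more. We give a
short proof of their theorem. A lifting argument reduces it to a statement about
graded decomposition numbers in characteristic $0$, which we verify by applying the
Jantzen--Schaper formula to two small families of partitions.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $\F$, of any characteristic $p\geq0$, and let $A$ be
a finite-dimensional $\F$-algebra. A finite-dimensional $A$-module is \emph{Schurian}
when its endomorphism algebra is $\F$. The algebra is \emph{Schurian-finite} or
\emph{Schurian-infinite} according to whether it has finitely or infinitely many such
modules up to isomorphism. Demonet, Iyama and Jasso \cite{DIJ} identified the
Schurian-finite algebras with the $\tau$-tilting finite ones. In particular,
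Schurian-finiteness forces an algebra to have many rigid maps between projective
modules, and this is the consequence that we exploit.

For blocks of Hecke algebras of symmetric groups, the problem was taken up by Ariki
and Speyer, who settled weights $2$ and $3$ when $e\geq 3$. Lyle and Speyer \cite{LS}
dealt with all higher weights, and the two papers were later merged into \cite{ALS}.
Their method is to locate one of a few prescribed submatrices in the graded
decomposition matrix in characteristic $0$, and then to show that its entries are
unchanged in characteristic $p$. This involves runner, row and column removal, Scopes
equivalences, adjustment matrices in small weight, and results on Rouquier blocks.
When $e=3$ and $p=2$ a suitable submatrix need not exist, and further arguments are
required. Related methods have since been applied to strict wildness \cite{Sp} and to
type $B$ \cite{ALSW}. Our purpose is to give a direct proof of the main result of
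\cite{LS,ALS}.

\begin{thmx}\label{thm:A}
Let $B$ be a block of a type $A$ Hecke algebra over $\F$, with quantum characteristic
$e\geq3$ and weight $w\geq2$. Then $B$ is Schurian-infinite.
\end{thmx}

Theorem~\ref{thm:A} comes from three propositions. We attach to $B$ a graph $\Gamma$
that records which of its graded decomposition numbers \emph{in characteristic $0$}
are equal to $v$. Proposition~\ref{prop:criterion} says that if $\Gamma$ has a
$4$-cycle or a vertex with four neighbours, then $B$ is Schurian-infinite \emph{in
every characteristic}. Propositions~\ref{prop:cycle} and~\ref{prop:star} show that one
of the two is always present, after possibly conjugating the core. No decomposition
number in positive characteristic is computed, and the case $e=3$, $p=2$ needs no
attention. We use none of the reduction theorems listed above, and no result of
\cite{LS,ALS}; in particular, weights $2$ and $3$ are proved here along with the rest.

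Blocks of weight $0$ or $1$ have finite representation type \cite{EN}, and Schurian
modules are indecomposable. The classification in \cite{LS,ALS} therefore follows.

\begin{thmx}
If $e\neq2$, then the Schurian-finite blocks of type $A$ Hecke algebras are exactly
the representation-finite ones.
\end{thmx}

The idea of finding extended Dynkin diagrams among the linear terms of graded
decomposition numbers is due to Ariki and Speyer. Our two graphs underlie the matrices
$(\dag)$, $(\ddag)$ and $(\spadesuit)$ in \cite{LS}. Many of our partitions also occur
there, as does the use of the conjugate core. The step that removes the dependence on
$p$ combines two known techniques. One is the lifting of rigid complexes over a
complete local ring, which goes back to Rickard \cite{Ri}; see \cite{Ei,Gn} for the
silting version. The other is Tits's dimension count from the proof of Gabriel's
theorem \cite{BGP}. A different positivity consequence of $\tau$-tilting finiteness,
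for ungraded Cartan matrices, was obtained by Hiramae \cite{Hi}.

Section~\ref{sec:background} fixes our abacus conventions and states the three general
theorems on which we rely. The proof of Theorem~\ref{thm:A} occupies
Section~\ref{sec:main}.

\section{Background}\label{sec:background}

Our reference for Hecke algebras and partitions is \cite{Ma}. Let $\HH_n$ be the Hecke
algebra of $\mathfrak S_n$ over $\F$, with parameter $q\in\F^\times$. Its quantum
characteristic $e$ is the least positive integer with $1+q+\dots+q^{e-1}=0$. If there
is no such integer then $\HH_n$ is semisimple, so we assume that $3\leq e<\infty$.

We use the Dipper--James labelling, which is conjugate to that of \cite{Ma}. Thus
there is a Specht module $S^\la$ for each partition $\la$ of $n$, and a simple module
$D^\mu$ with projective cover $P(\mu)$ for each $e$-regular $\mu$. We have
$[S^\mu:D^\mu]=1$, and $[S^\la:D^\mu]=0$ unless $\la\trianglelefteq\mu$. In every
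characteristic, two partitions of $n$ lie in the same block precisely when they have
the same $e$-core. The block with core $\rho$ and weight $w$ is written $B(\rho,w)$.
The sign automorphism $T_i\mapsto q-1-T_i$ gives an isomorphism
$B(\rho,w)\cong B(\rho',w)$, where $\rho'$ is the conjugate of $\rho$.

The abacus display of $\la$ has beads at the positions $\la_i-i$, for $i\geq1$, and we
identify a bead with its position. The \emph{runners} are the residue classes modulo
$e$, and all congruences below are modulo $e$. To \emph{slide} a bead is to move it
from $i$ to a vacant position $i+e$. The partitions in $B(\rho,w)$ are those obtained
from $\rho$ by $w$ slides. Let $p_0<p_1<\dots<p_{e-1}$ be the largest beads of $\rho$
on the $e$ runners, and put
\[
a=p_{e-1},\qquad b=p_{e-2},\qquad c=p_{e-3}.
\]
The \emph{quotient} of a partition in the block lists the partitions read from the
runners through $a,b,c,\dots$, in that order. The $j$th part of a component is the
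number of times that the $j$th largest bead on its runner has been slid. We omit empty
components at the end of the list.

\begin{eg}
For $e=3$, the core $\rho=(3,1^2)$ has beads $2,-1,-2,-4,-5,-6,\dots$, so that
$(a,b,c)=(2,-2,-6)$. Sliding the beads $2$ and $-2$ gives the partition $(6,3,2)$,
whose quotient is $((1),(1))$.
\end{eg}

We record two elementary facts about displays.

\begin{lem}\label{lem:abacus}
\leavevmode
\begin{enumerate}
\item[(i)] If $\la\vartriangleleft\nu$, then the smallest position at which their
displays differ holds a bead of $\nu$. Hence if
$\la\trianglelefteq\nu\trianglelefteq\mu$, and $\la$ and $\mu$ agree at all positions
$\leq h$, then so does $\nu$.
\item[(ii)] A partition in $B(\rho,w)$ that agrees with $\rho$ at all positions
$\leq p_0$ is $e$-regular.
\end{enumerate}
\end{lem}

\begin{proof}
The vacant positions of $\la$ are $j-1-\la'_j$, for $j\geq1$. So (i) holds because
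$\la'\vartriangleright\nu'$, and dominance is refined by the lexicographic order. In
(ii), all positions $\leq p_0$ are occupied, and the runner through $p_0$ has no bead
larger than $p_0$. Any $e$ consecutive beads therefore include one that is
$\leq p_0$, and so no vacant position precedes them.
\end{proof}

Now let $\K$ be an algebraically closed field of characteristic $0$, and consider the
Hecke algebra over $\K$ at a primitive $e$th root of unity. We mark its blocks and
modules with a subscript $\K$. This algebra and its Specht modules are graded, and we
write $d_{\la\mu}(v)=[S^\la_\K:D^\mu_\K]_v$ for the graded decomposition numbers. They
depend only on $e$, and are the only graded decomposition numbers that we consider.

\begin{thm}[{\cite[Corollary~5.15]{BK}, \cite[Theorem~2.17]{HM}}]\label{thm:graded}
We have $d_{\mu\mu}(v)=1$, and $d_{\la\mu}(v)\in v\mathbb N[v]$ for $\la\neq\mu$. The
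modules $P_\K(\mu)$ may be graded so that $\Hom(P_\K(\la),P_\K(\mu))$ has graded
dimension $\sum_\nu d_{\nu\la}(v)\,d_{\nu\mu}(v)$.
\end{thm}

For $\la\vartriangleleft\nu$, let $J_{\la\nu}=\sum(-1)^{l(H)+l(H')+1}$. Here $l$ is
the leg length, and the sum runs over pairs of rim hooks $H$ of $\la$ and $H'$ of
$\nu$, of length divisible by $e$, whose removal leaves the same partition. The next
result is the Jantzen--Schaper formula of \cite{JM} in its graded form; see also
\cite{Ry} and \cite[Main Theorem]{Ma2}. The prime denotes differentiation.

\begin{thm}[{\cite[Theorem~2.13]{ST}}]\label{thm:JS}
If $\la$ and $\mu$ are partitions of $n$ and $\mu$ is $e$-regular, then
\[
d'_{\la\mu}(1)=\sum_{\nu\vartriangleright\la}J_{\la\nu}\,d_{\nu\mu}(1).
\]
\end{thm}

Let us read $J_{\la\nu}$ from the abacus. The sum defining it is empty unless $\nu$
arises from $\la$ by replacing two beads $r>s$ with beads $r'>r$ and $s'<s$, where
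$r'+s'=r+s$. In that case there are two pairs of rim hooks with a common complement,
of lengths $s-s'$ and $r-s'$, and they carry opposite signs. So $J_{\la\nu}\neq0$ if
and only if \emph{exactly one} of $r$ and $s$ is congruent to $s'$. We then write
$\la\to\nu$ and call this a \emph{step}. For a step,
\begin{equation}\label{eq:sign}
J_{\la\nu}=\begin{cases}(-1)^m&\text{if }s'\equiv r,\\
(-1)^{m+1}&\text{if }s'\equiv s,\end{cases}
\end{equation}
where $m$ counts the beads lying strictly between $s'$ and $s$ or strictly between $r$
and $r'$. A step stays within a block and goes up in the dominance order. We shall
often meet the following special case.
\begin{itemize}
\item[$(*)$] Suppose that $\la$ and $\nu$ are obtained from a single partition by
sliding the bead $i$ and the bead $j$ respectively, where $i<j$. Then
$\la\vartriangleleft\nu$, and $\la\to\nu$ if and only if $i\not\equiv j$.
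\end{itemize}

Finally, we call a homomorphism $f\colon P\to Q$ of finitely generated projective
modules \emph{rigid} if the linear map
\[
\phi_f\colon\End(Q)\oplus\End(P)\longrightarrow\Hom(P,Q),\qquad (g,h)\longmapsto gf-fh,
\]
is surjective. Equivalently, $P\to Q$ is a two-term presilting complex. We write
$K_0(\proj A)$ for the Grothendieck group of finitely generated projective
$A$-modules.

\begin{thm}[{\cite[Theorems~4.2 and~5.4, Corollary~6.7]{DIJ}}]\label{thm:DIJ}
If $A$ is Schurian-finite, then every element of $K_0(\proj A)$ equals $[Q]-[P]$ for
some rigid map $P\to Q$.
\end{thm}

This is usually expressed by saying that the cones of the two-term silting complexes
cover $K_0(\proj A)\otimes\mathbb R$; see also \cite[Theorem~4.7]{As}. The form above
follows because each cone is spanned by a $\mathbb Z$-basis of $K_0(\proj A)$.

\section{Main Results}\label{sec:main}

Fix a block $B=B(\rho,w)$ over $\F$ with $w\geq2$. Let $\Gamma$ be the graph whose
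vertices are the $e$-regular partitions in $B$, with an edge between $\la$ and $\mu$
whenever $d_{\la\mu}(v)=v$.

We first choose $\K$ to suit $\F$. If $p=0$, take $\K=\F$. If $p>0$, then either
$p\nmid e$ and $q$ is a primitive $e$th root of unity, or $p=e$ and $q=1$. Adjoin the
$e$th roots of unity to the ring of Witt vectors of $\F$. The result is a complete
discrete valuation ring $\OO$ with residue field $\F$, containing a primitive $e$th
root of unity $\zeta$ that reduces to $q$. Let $\K$ be an algebraic closure of its
field of fractions, and use $\zeta$ as the Hecke parameter over $\OO$ and $\K$.

\begin{lem}\label{lem:lift}
Suppose that $B$ is Schurian-finite. If $P$ and $Q$ are finitely generated projective
$B_\K$-modules with no common indecomposable summand, then there is a rigid map
$P\to Q$.
\end{lem}

\begin{proof}
We claim that every element of $K_0(\proj B_\K)$ is the class of a rigid map. For
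$p=0$ this is Theorem~\ref{thm:DIJ}, so let $p>0$. As $\OO$ is complete, each
projective $B$-module $X$ lifts to a projective module $\hat X$ for the Hecke algebra
over $\OO$. The formation of $\Hom(\hat X,-)$ commutes with base change to $\F$ and to
$\K$. Hence any rigid $f\colon X\to Y$ lifts to a map $\hat f\colon\hat X\to\hat Y$,
and $\phi_{\hat f}$ is surjective by Nakayama's lemma. It follows that
$\K\otimes\hat f$ is rigid.

Write $\K\otimes\hat P(\mu)\cong\bigoplus_\nu P_\K(\nu)^{\oplus m_{\nu\mu}}$. Specht
modules are defined over $\OO$, and computing the rank of
$\Hom(\hat P(\mu),S^\la_\OO)$ over both fields gives
\[
[S^\la:D^\mu]=\sum_\nu d_{\la\nu}(1)\,m_{\nu\mu}.
\]
In particular $m_{\nu\mu}\leq[S^\nu:D^\mu]$, so $m_{\nu\mu}=0$ unless $\nu$ lies in
the block of $\mu$ and $\nu\trianglelefteq\mu$. Taking $\la=\mu$ then gives
$m_{\mu\mu}=1$. Thus $[X]\mapsto[\K\otimes\hat X]$ is an isomorphism
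$K_0(\proj B)\to K_0(\proj B_\K)$, and the claim follows from Theorem~\ref{thm:DIJ}.

Apply the claim to $[Q]-[P]$. Since $P$ and $Q$ have no common summand, we obtain a
rigid map $P\oplus R\to Q\oplus R$ for some projective $R$. Being rigid, and having
invertible component $R\to R$, are both non-empty Zariski-open conditions on
$\Hom(P\oplus R,Q\oplus R)$. So some map satisfies both. After composing with
automorphisms of its source and target, this map has the form $f\oplus1_R$. Taking
components from $P$ to $Q$ shows that $f$ is rigid.
\end{proof}

\begin{prop}\label{prop:criterion}
If $\Gamma$ contains a $4$-cycle, or a vertex with at least four neighbours, then $B$
is Schurian-infinite.
\end{prop}

\begin{proof}
There are disjoint non-empty sets of vertices $I$ and $I'$, and positive integers
$k_\mu$, such that
\begin{equation}\label{eq:tits}
\sum_{\mu\in I\cup I'}k_\mu^2\ \leq
\sum_{\substack{\la\in I,\ \mu\in I'\\ \text{adjacent}}}k_\la k_\mu .
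\end{equation}
Indeed, for a $4$-cycle we put its vertices alternately in $I$ and $I'$, all with
$k_\mu=1$. In the other case $I$ consists of the given vertex, with $k_\mu=2$, and
$I'$ consists of four of its neighbours, with $k_\mu=1$. Set
\[
P=\bigoplus_{\la\in I}P_\K(\la)^{\oplus k_\la},\qquad
Q=\bigoplus_{\mu\in I'}P_\K(\mu)^{\oplus k_\mu}.
\]
We indicate homogeneous components by subscripts. By Theorem~\ref{thm:graded},
$\End(P)$ and $\End(Q)$ lie in non-negative degrees, and $\Hom(P,Q)$ lies in positive
degrees. Moreover, the left side of \eqref{eq:tits} is
$\dim\End(Q)_0+\dim\End(P)_0$, and the right side is at most $\dim\Hom(P,Q)_1$.

If $B$ is Schurian-finite, Lemma~\ref{lem:lift} provides a rigid map $f\colon P\to Q$.
The degree $1$ component of $gf-fh$ is $g_0f_1-f_1h_0$. So $\phi_{f_1}$ maps
$\End(Q)_0\oplus\End(P)_0$ onto $\Hom(P,Q)_1$. Its kernel contains the non-zero
element $(1_Q,1_P)$, which contradicts \eqref{eq:tits}.
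\end{proof}

From now on we only need to find edges of $\Gamma$. All but one of them will come from
the following standard consequence of the Jantzen--Schaper formula.

\begin{lem}\label{lem:edge}
Suppose that $\mu$ is $e$-regular and $\la\to\mu$. If there is no chain of two or more
steps from $\la$ to $\mu$, then $d_{\la\mu}(v)=v$.
\end{lem}

\begin{proof}
If $\nu\neq\mu$ and $d_{\nu\mu}(v)\neq0$, then $d'_{\nu\mu}(1)>0$ by
Theorem~\ref{thm:graded}. By Theorem~\ref{thm:JS} there is then a step $\nu\to\sigma$
with $d_{\sigma\mu}(v)\neq0$, and repeating the argument gives a chain of steps from
$\nu$ to $\mu$. So only $\nu=\mu$ contributes to the formula for $d'_{\la\mu}(1)$, and
$d'_{\la\mu}(1)=J_{\la\mu}=\pm1$. As $d_{\la\mu}(v)\in v\mathbb N[v]$, it must equal
$v$.
\end{proof}

\subsection{When $a-b$ is small}

In this case we move only the three largest beads of $\rho$.

\begin{prop}\label{prop:cycle}
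Suppose that $a-b<e$, or that $e<a-b<2e$ and $w\geq3$. Then $\Gamma$ contains a
$4$-cycle.
\end{prop}

\begin{proof}
Define
\[
(x,y,z,u)=\begin{cases}(a,\ b,\ \max\{c,a-e\},\ w)&\text{if }a-b<e,\\
(a,\ b+e,\ a-e,\ w-1)&\text{if }e<a-b<2e.\end{cases}
\]
In the first case the three largest beads of $\rho$ are $x,y,z$. In the second they
are $a,a-e,b$, and sliding $b$ turns this set into $\{x,y,z\}$. In both cases
\[
x-e\leq z<y<x\qquad\text{and}\qquad u\geq2.
\]
For $r>s>t\geq z$, let $[r,s,t]$ be the partition obtained by replacing the three
largest beads of $\rho$ with $r,s,t$. The following partitions lie in $B$.
\begin{align*}
\la^{(1)}&=[x+ue,\ y,\ z],&\la^{(4)}&=[x+(u-1)e,\ z+e,\ y],\\
\la^{(2)}&=[y+ue,\ x,\ z],&\la^{(5)}&=[z+ue,\ x,\ y].\\
\la^{(3)}&=[x+(u-1)e,\ y+e,\ z],
\end{align*}
They are $e$-regular by Lemma~\ref{lem:abacus}(ii), unless the third largest bead of
$\rho$ is $p_0$. That happens only when $e=3$ and $\rho=\vn$. The partitions are then
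$(3w)$, $(3w-1,1)$, $(3w-3,3)$, $(3w-3,2,1)$ and $(3w-2,1^2)$, which are also
$3$-regular.

We claim that the list contains every $\nu$ in $B$ with
$\la^{(4)}\trianglelefteq\nu\trianglelefteq\la^{(1)}$. Comparing partial sums shows
that $\nu=[r,s,t]$, where
\[
r+s+t=x+y+z+ue,\qquad x+(u-1)e\leq r\leq x+ue,\qquad z\leq t\leq y.
\]
Since $\nu$ has core $\rho$, the residues of $r,s,t$ are those of $x,y,z$ in some
order. Hence $t$ is $z$ or $y$. If $t=z$, then $r$ is congruent to $x$ or $y$, and
$\nu$ is $\la^{(1)}$, $\la^{(2)}$ or $\la^{(3)}$. If $t=y$, then $r$ is congruent to
$x$ or $z$. The value $r=x+ue$ would give $s=z<t$, so $\nu$ is $\la^{(4)}$ or
$\la^{(5)}$. This proves the claim.

\emph{Suppose that $z>x-e$.} By inspection there are steps
\[
\la^{(4)}\to\la^{(3)}\to\la^{(2)}\qquad\text{and}\qquad
\la^{(4)}\to\la^{(5)}\to\la^{(2)}.
\]
The partitions $\la^{(3)}$ and $\la^{(5)}$ are incomparable, because $\la^{(5)}$ has
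both the larger first bead and the larger third bead. So by the claim no partition in
$B$ lies strictly between the ends of any of these four steps. By
Lemma~\ref{lem:edge} they are edges of $\Gamma$, and they form a $4$-cycle.

\emph{Suppose that $z=x-e$.} Now $\la^{(5)}=\la^{(4)}$, and there are steps
\[
\la^{(4)}\to\la^{(3)}\to\la^{(2)}\to\la^{(1)}.
\]
Write $d_{ij}$ and $J_{ij}$ for the entries indexed by $\la^{(i)}$ and $\la^{(j)}$.
The claim and Lemma~\ref{lem:edge} give $d_{43}=d_{32}=d_{21}=v$. Formula
\eqref{eq:sign} gives $J_{32}=J_{42}=1$ and $J_{31}=-1$, with $m=0$ each time. Also
$J_{41}=0$, since $\la^{(4)}$ and $\la^{(1)}$ differ on only one runner. By
Theorem~\ref{thm:JS} and the claim,
\[
d'_{31}(1)=J_{31}+J_{32}\,d_{21}(1)=0,
\]
so that $d_{31}=0$, and then
\[
d'_{41}(1)=J_{41}+J_{42}\,d_{21}(1)+J_{43}\,d_{31}(1)=1.
\]
Thus $d_{41}=v$, and this edge closes the cycle.
\end{proof}

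\begin{eg}
Take $e=3$, $\rho=(1)$ and $w=2$. Then $(x,y,z)=(0,-2,-3)$, so $z=x-e$. The cycle
passes through $(7)$, $(5,2)$, $(4,3)$ and $(4,2,1)$.
\end{eg}

\subsection{When $a-b$ is large}

Here we describe partitions by their quotients.

\begin{prop}\label{prop:star}
Suppose that $a-b>2e$, or that $a-b>e$ and $w=2$. Suppose also that $e\geq4$ or
$b-c>e$. Then $\mu=((w-1),(1))$ is a vertex of $\Gamma$ with at least four neighbours.
\end{prop}

\begin{proof}
Consider the partitions
\begin{align*}
\alpha^{(1)}&=((w)),&\beta^{(1)}&=((w-2),(2)),&\gamma&=((w-1),\vn,(1)),\\
\alpha^{(2)}&=((w-1,1)),&\beta^{(2)}&=((w-2),(1^2)).
\end{align*}
We use $\gamma$ only if $e\geq4$, and $\beta^{(2)}$ only if $b-c>e$. This leaves at
least four partitions. They and $\mu$ are $e$-regular by Lemma~\ref{lem:abacus}(ii),
and we show that each is adjacent to $\mu$. Note that in any partition in $B$, a bead
that is not on the runner through $a$ is at most $b+we$.

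\emph{The partitions $\alpha^{(1)}$, $\alpha^{(2)}$ and $\gamma$.} Let $\nu$ be a
partition in $B$ with $\nu\trianglerighteq\gamma$. Its largest bead is at least
$a+(w-1)e>b+we$, and so lies on the runner through $a$. Hence $\nu$ is obtained from
$((w-1))$ by one slide. The beads that can be slid are
\[
a+(w-1)e>a-e>b>c>\dots>p_0,
\]
and the first four give $\alpha^{(1)},\alpha^{(2)},\mu,\gamma$ respectively. By $(*)$
there are steps $\gamma\to\mu$, $\mu\to\alpha^{(2)}$ and $\mu\to\alpha^{(1)}$, but
there is no step from $\alpha^{(2)}$ to $\alpha^{(1)}$. So none of the three steps can
be replaced by a longer chain, and Lemma~\ref{lem:edge} applies to each.

\emph{The partitions $\beta^{(1)}$ and $\beta^{(2)}$.} Let $\beta$ be one of these,
and let $\nu$ be a partition in $B$ with
$\beta\trianglelefteq\nu\trianglelefteq\mu$. We make three observations about the
quotient of $\nu$.
\begin{enumerate}
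\item[(1)] The first part of its first component is at least $w-2$. This is vacuous
for $w=2$. For $w\geq3$ it holds because the largest bead of $\nu$ is at least
$a+(w-2)e>b+we$.
\item[(2)] All components after the second are empty. Indeed, $\beta$ and $\mu$ agree
with $\rho$ at all positions $\leq c$, and so $\nu$ does too, by
Lemma~\ref{lem:abacus}(i).
\item[(3)] The second component is not empty. Otherwise the first component would have
size $w$, and by (1) it would have at most three parts (at most two if $w=2$). Only
beads $\geq a-2e$ (only beads $\geq a-e$ if $w=2$) would have been moved, and these
are larger than $b$. The smallest position at which $\nu$ and $\mu$ differ would then
be $b$, which is occupied in $\nu$. This contradicts Lemma~\ref{lem:abacus}(i).
\end{enumerate}
It follows that $\nu$ is obtained from $((w-2),(1))$ by one slide on the runner
through $a$ or $b$. On the first of these runners we may slide $a+(w-2)e$, which gives
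$\mu$, or $a-e$ if $w\geq3$. On the second we may slide $b+e$ or $b-e$, which give
$\beta^{(1)}$ and $\beta^{(2)}$. By our hypothesis on $a-b$, each available bead on
the first runner is larger than both of those on the second. So by $(*)$ the steps
among these partitions are exactly those that go from a slide on the second runner to
a slide on the first. In particular $\beta\to\mu$, and no two such steps can follow
one another. Lemma~\ref{lem:edge} gives $d_{\beta\mu}(v)=v$.
\end{proof}

\begin{eg}
Take $e=3$, $\rho=(3,1^2)$ and $w=2$, so that $B$ is a Rouquier block. Then
$\mu=(6,3,2)$ has the neighbours $(9,1^2)$, $(6,4,1)$, $(5,4,2)$ and $(3^2,2^2,1)$.
Hence $B$ is Schurian-infinite for every $p$. For $p=2$, this is the block that needed
an argument of its own in \cite{ALS}.
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The largest beads on the runners of $\rho'$ are $-1-e-p_i$, for $0\leq i<e$. When
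$e=3$, conjugation therefore interchanges $a-b$ and $b-c$. Since
$B(\rho,w)\cong B(\rho',w)$, we may assume that $e\geq4$ or $a-b\leq b-c$.

The number $a-b$ is not divisible by $e$. So if Proposition~\ref{prop:cycle} does not
apply, then either $a-b>2e$, or $a-b>e$ and $w=2$. Our assumption then gives $e\geq4$
or $b-c>e$, and Proposition~\ref{prop:star} applies. In either event $B$ is
Schurian-infinite by Proposition~\ref{prop:criterion}.
\end{proof}

\end{document}
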